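# Stable propagation and focal laws of high-power circular Airy Gaussian vortex beams in the fractional nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a rigorous theory of the autofocusing of circular Airy Gaussian vortex beams (CAGVBs) in the (2+1)-dimensional fractional nonlinear Schrödinger equation (FNSE). It covers every Lévy index $1<\alpha\le 2$ and both signs of the Kerr coefficient, when the ratio $R$ of ring radius to ring width is large. The beams propagate over all distances without collapse at powers up to $R^{2/3}$ times the ground-state threshold, apart from a logarithmic factor. They are stable against small perturbations with no symmetry. The exponent $2/3$ is optimal for the nonlinear correction to remain small in $H^1$. In the same power range, the field near the axis converges to an explicit Bessel vortex. This gives closed formulas for the focal length, focal radius and focal intensity, the last being proportional to $1/(\alpha-1)$. Finally, for off-axis vortex pairs, the innermost zeros of the limiting field are turned by a right angle.

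## 1. Introduction

The fractional Schrödinger equation was formulated by Laskin [1] and given an optical realization by Longhi [2]. Abruptly autofocusing ring Airy beams were introduced by Efremidis and Christodoulides [3], and their linear focus has been analysed by asymptotic methods [4]. In ordinary Kerr media they have been studied by simulation and experiment [5], and an empirical law for the nonlinear focal shift has been fitted [6].

He et al. [7] simulated CAGVBs in the FNSE. They found that the focal intensity and the focal length decrease as $\alpha$ grows, and they described the roles of the distribution factor, the power and the topological charge. Related simulations of the linear [8] and nonlinear [9] models show an intensity maximum near $\alpha=1.4$. At higher powers they also show repeated focusing and azimuthal breakup [9]. These results concern particular parameters and finite distances.

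On the rigorous side, the FNSE is locally well posed [10]. The standard criteria that exclude collapse compare the input with the ground state. See [11] for $\alpha=2$, and [12] for radial data with $\alpha<2$. They do not benefit from the power being spread over a wide ring. Large global solutions of the ordinary equation have been built from the outgoing part of radial data supported away from the origin [13], but that part does not focus.

Two questions therefore remain. Can a ring carrying many times the threshold power pass through its own focus and remain stable? If so, which laws govern that focus? We answer both for thin rings. To our knowledge, the power range obtained is new even for $\alpha=2$.

The proof adapts three known ideas. Smallness is required of the nonlinear forcing rather than of the data, as in Chemin and Gallagher [14]. Low frequencies are handled by long-time estimates in the manner of Dodson [15]. An oscillating term is removed by a normal form [16].

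Section 2 sets up the model. Section 3 proves global propagation and stability. Section 4 derives the focal laws of on-axis beams, Section 5 treats off-axis vortex pairs, and Section 6 concludes.

## 2. The theoretical model

The model of [7, 9] is

$$i\frac{\partial u}{\partial z}-\frac{1}{2kw^{2-\alpha}}\left(-\frac{\partial^2}{\partial x^2}-\frac{\partial^2}{\partial y^2}\right)^{\alpha/2}u+\frac{n_2k}{n_0}|u|^2u=0, \tag{1}$$

with the input

$$u|_{z=0}=A_0\,\mathrm{Ai}\!\left(\pm\frac{r_0-r}{bw}\right)\exp\!\left(\pm d\,\frac{r_0-r}{bw}-\frac{(r_0-r)^2}{w^2}\right)\frac{r^m}{w^m}e^{im\varphi}. \tag{2}$$

Here $k=2\pi/\lambda$, $r_0$ is the ring radius, $b$ is the distribution factor, $d>0$ is the truncation factor and $m\ge1$ is the charge. The two signs give inward and outward acceleration. We write $Z_R=kw^2/2$, $P_{in}=\iint|u|^2dx\,dy$ and $P_{cr}=3.77\lambda^2/(8\pi n_0|n_2|)$. We fix $\alpha,r_0,w,d,m$ and let $b$ be small.

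Introduce

$$X=\frac{(x,y)}{bw},\quad \rho=|X|,\quad t=\frac{z}{4Z_Rb^\alpha},\quad U=\left(\frac{4Z_Rb^\alpha|n_2|k}{n_0}\right)^{1/2}u,\quad R=\frac{r_0}{bw}.$$

Equation (1) becomes

$$i\partial_tU=HU-\sigma|U|^2U,\qquad H=(-\Delta)^{\alpha/2},\quad \sigma=\operatorname{sgn}n_2. \tag{3}$$

The scaled power is $p=\int|U|^2dX=3.77\pi n_0^{-2}b^{\alpha-2}P_{in}/P_{cr}$.

We call $W=e^{-itH}W(0)$ a *ring wave* of amplitude $a>0$ if

$$W(0)=a\sum_j g_{j,R}(\rho-R)\,e^{ij\varphi}. \tag{4}$$

The sum runs over a fixed finite set of integers. The profiles $g_{j,R}(s)$ are supported in $|s|\le R/2$ and converge in the Schwartz class, as $R\to\infty$, to limits $g_j$ that are not all zero. We write

$$U=W+v.$$

The input (2) has this form. Take $a$ to be the scaled value of $A_0(r_0/w)^m$, and multiply

$$\mathrm{Ai}(\mp s)\,e^{\mp ds}e^{-b^2s^2}(1+s/R)^m$$

by a smooth cutoff in $s/R$. Then $g_m(s)=\mathrm{Ai}(\mp s)e^{\mp ds}$, and the discarded tail satisfies $\|v(0)\|_{H^1}\le Cae^{-cR}$.

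For these beams the power and the kinetic energy are both comparable to $a^2R$. The ground-state criteria therefore require $p\asymp a^2R=O(1)$.

We use the following local theory ([10] for $\alpha<2$, classical for $\alpha=2$). Data in $H^1(\mathbb R^2)$ give a unique local solution in $C_tH^1\cap L^{2+}_tL^\infty_X$, which continues while its $H^1$ norm stays bounded. In particular, $|U|^2U$ is locally in $L^1_tH^1$.

**Notation.** Put $\Lambda=\ln R$, $\theta=(\alpha-1)/2$ and $\langle s\rangle=(1+s^2)^{1/2}$. The symbol $\lesssim$ hides a constant depending only on $\alpha$ and the profiles. The symbol $\lessapprox$ also hides a fixed power of $\Lambda$. We write $\|\cdot\|_n$ for norms in the transverse plane and $L^n$ for norms in $(t,X)$.

## 3. Stable propagation of thin rings in the FNSE optical system

**Theorem 1.** *Let $1<\alpha\le2$ and $\sigma=\pm1$, and let $W$ be a ring wave. There are constants $K,R_0,c>0$, independent of $a$, such that the following holds for $R\ge R_0$.*

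*(a) Suppose that $a^2R^{1/3}\le\Lambda^{-K}$ and $\|v(0)\|_{H^1}\le\Lambda^{-K}$. Then $U$ exists for all $t\ge0$, and $e^{itH}U(t)$ converges in $H^1$ as $t\to\infty$. Moreover,*

$$\sup_{t\ge0}\|v(t)\|_{H^1}\le\Lambda^{K/4}\left(a^3R^{1/2}+\|v(0)\|_{H^1}\right).$$

*(b) For every $a\le1$, any solution on $[0,1]$ satisfies*

$$\sup_{0\le t\le1}\|v(t)\|_{H^1}\ge c\min(a^3R^{1/2},1).$$

Part (a) allows $p$ up to $R^{2/3}$, apart from logarithms. In physical units it allows

$$P_{in}/P_{cr}\le b^{4/3-\alpha}|\ln b|^{-K-1}, \tag{5}$$

whereas the ground-state criteria stop at order $b^{2-\alpha}$. For $\alpha>4/3$, every fixed power is admitted once $b$ is small. Part (b) shows that the correction is no longer small when $R^{2/3}\lesssim p\lesssim R$.

For $\alpha>3/2$ the range also exceeds that in which the free beam has a small scale-invariant norm in $L_t^{2\alpha/(\alpha-1)}L^4_X$. By (8) below, that norm is at least of order $(p/R^{1/\alpha})^{1/2}$.

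### 3.1. The free beam

The transverse wave number that reaches the axis at distance $t$ is

$$Q(t)=\left(\frac{R}{\alpha t}\right)^{1/(\alpha-1)}.$$

Let $\mu_0$ be the power of two in $(1/(2R),1/R]$, and define $t_q$ by $Q(t_q)=q$. We divide the propagation into $O(\Lambda)$ *stages*:

$$T_1=[0,t_1],\qquad T_q=[t_{2q},t_q]\quad(q\text{ dyadic},\ \mu_0\le q<1),\qquad T_\infty=[t_{\mu_0},\infty).$$

On a finite stage, $|T_q|\le Rq^{1-\alpha}$, and $\chi$ denotes the indicator of $\rho\le R/2$. On $T_\infty$ we set $\chi=0$ and $q=\mu_0$. Finally, let

$$h=\langle q\rho\rangle,\qquad M=|W|+|\nabla W|,\qquad G=W-iQ^{-\alpha}\partial_tW.$$

The function $G$ measures how far $W$ is from oscillating at the single frequency $Q^\alpha$.

**Lemma 1.** *On every stage,*

$$\|(1-\chi)M\|_{L^2_tL^\infty_X}\lessapprox a, \tag{6}$$

$$\chi M\lesssim aq\,h^{-1/2},\qquad \chi|G|\lesssim a\,h^{1/2}/R. \tag{7}$$

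*Let $\hat g(\kappa)=\int g(s)e^{i\kappa s}ds$ and $\vartheta=RQ-tQ^\alpha-\pi/2$. As $R\to\infty$, uniformly in $t>0$ and $\rho\le R/2$,*

$$\frac{e^{-i\vartheta}W}{a}=\mathcal B(Q,X)+o(1),\qquad \mathcal B=\frac{Q}{\sqrt{\alpha-1}}\sum_j(-i)^j\hat g_j(Q)J_j(Q\rho)e^{ij\varphi}. \tag{8}$$

*Proof.* Spatial derivatives of $W$ are again of the form (4), so it suffices to treat one harmonic of $W$. The Hankel transform gives

$$W=ae^{ij\varphi}\int_0^\infty e^{-it\kappa^\alpha}J_j(\kappa\rho)\psi(\kappa)\,\kappa\,d\kappa,\qquad \psi=\int g_{j,R}(s)J_j(\kappa(R+s))(R+s)\,ds.$$

Write $J_j(s)=\sum_\pm e^{\pm is}B_\pm(s)$, where $|(s\partial_s)^nB_\pm|\le C_n\langle s\rangle^{-1/2}$ for $s>0$. Integration by parts in $s$ gives $\psi=\sum_\pm e^{\pm i\kappa R}\psi_\pm$ with

$$|(\kappa\partial_\kappa)^n\psi_\pm|\le C_{n,N}R\langle\kappa R\rangle^{-1/2}\langle\kappa\rangle^{-N}\quad\text{for all }n,N.$$

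Split $W$ smoothly into dyadic pieces $W_\nu$ with $\kappa\sim\nu$. Each is a sum of four integrals with phases $\kappa(\pm R\pm\rho)-t\kappa^\alpha$. Van der Corput's lemma gives

$$|W_\nu|\lesssim aR\nu^2\langle\nu R\rangle^{-1/2}\langle\nu\rho\rangle^{-1/2}\langle\nu\rangle^{-N}\langle t\nu^\alpha\rangle^{-1/2}. \tag{9}$$

For $\rho\ge R/2$, summing over $\nu$ yields

$$|W|\lesssim a\langle t\rangle^{-1/2}\ln(2+t). \tag{10}$$

If $t\nu^{\alpha-1}\gg R+\rho$, no phase is stationary. Combining this with (9) gives $|W_\nu|\lesssim aR\nu^2\langle\nu\rangle^{-N}\langle t\nu^\alpha\rangle^{-1}$ for all $\rho$. Hence $\|W\|_\infty\lesssim aRt^{-1}\ln(2+t)$ for $t\ge1$. Using (10) for $t\le R^2$ and this bound afterwards proves (6) in the region $\rho\ge R/2$.

For $\rho\le R/2$, a phase can be stationary only if it contains $+R$ and $\nu\sim Q$. Every other integral is $O(aR\nu^2\langle\nu R+t\nu^\alpha\rangle^{-N})$, by integration by parts. When $\nu\sim Q$ we have $t\nu^\alpha\sim RQ$, so

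$$|W|\lesssim a\frac{RQ^2}{\langle RQ\rangle}\langle Q\rho\rangle^{-1/2}\langle Q\rangle^{-N}+aR\min(R^{-2},t^{-2/\alpha}). \tag{11}$$

On a finite stage $q\sim\min(Q,1)$ and $qR\gtrsim1$, so (11) gives the first bound in (7). On $T_\infty$ we have $t\gtrsim R^\alpha$ and $Q\le t^{-1/\alpha}$. There (11) is $O(aRt^{-2/\alpha})$, which completes (6).

Passing from $W$ to $G$ inserts the factor $1-(\kappa/Q)^\alpha$. The nonstationary integrals still sum to $O(a/R)$, because $RQ\gtrsim1$ on finite stages. For $\kappa\sim Q$, write

$$1-(\kappa/Q)^\alpha=\frac1R\,\frac{1-(\kappa/Q)^\alpha}{1-(\kappa/Q)^{\alpha-1}}\,\partial_\kappa(\kappa R-t\kappa^\alpha).$$

The middle factor is a smooth function of $\kappa/Q$. One integration by parts therefore multiplies the bound (9) by $\langle Q\rho\rangle/(RQ)$. This proves the second bound in (7).

Finally, let $Q$ range over a compact subset of $(0,\infty)$ and let $X$ be bounded. For $\kappa\sim1$, the Bessel asymptotics give

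$$\psi_+=\sqrt{R/(2\pi\kappa)}\;e^{-i(j\pi/2+\pi/4)}\,[\hat g_j(\kappa)+o(1)],$$

also after differentiation in $\kappa$. The phase $\kappa R-t\kappa^\alpha$ is stationary at $Q$, with second derivative $-(\alpha-1)R/Q$. Stationary phase gives (8) on such sets. Outside them both $W/a$ and $\mathcal B$ are uniformly small, by (11) and the decay of $\hat g_j$ and $J_j$. ∎

### 3.2. Norms for the correction

For dyadic $\mu>\mu_0$, let $P_\mu$ be the Fourier projection onto $\mu/2<|\xi|\le\mu$. Let $P_{\mu_0}$ project onto $|\xi|\le\mu_0$. Write

$$f_\mu=P_\mu f,\qquad \beta_\mu=(q/\mu)^\theta.$$

There are $O(\Lambda)$ blocks with $\mu\le1$. On a subinterval $T$ of a stage, define

$$\|f\|_V=\sup_T\|f\|_2+\sup_{s_0<s_1<\cdots}\Big(\sum_n\|e^{is_{n+1}H}f(s_{n+1})-e^{is_nH}f(s_n)\|_2^2\Big)^{1/2},$$

$$\|f\|_S=q^{\alpha/2}\|\chi h^{-1/2}f\|_{L^2},\qquad \|F\|_Y=\|(1-\chi)F\|_{L^1_tL^2_X}+q^{-\alpha/2}\|\chi h^{1/2}F\|_{L^2}.$$

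Then

$$\iint|F||f|\le\|F\|_Y\left(\|f\|_{L^\infty_tL^2_X}+\|f\|_S\right). \tag{12}$$

If $T$ is divided into consecutive intervals $T^i$, then

$$\sum_i\|F\|_{Y(T^i)}^2\le\|F\|_{Y(T)}^2,\qquad \|f\|_{V(T)}^2\lesssim\sum_i\|f\|_{V(T^i)}^2. \tag{13}$$

The first inequality is Minkowski's. For the second, bound each increment that crosses a division point by its two endpoint norms. Each $T^i$ contains at most two such endpoints.

An *$n$-atom* is a function $\phi=\sum_i1_{[s_i,s_{i+1})}e^{-itH}\phi_i$ with $\sum_i\|\phi_i\|_2^n\le1$. A 2-atom has $\|\phi\|_V\le3$. Let $DF=\int_{\inf T}^te^{-i(t-s)H}F(s)\,ds$. Duality in $\ell^2$ gives

$$\|DF\|_V\lesssim\sup_{\phi\ \text{2-atom}}\Big|\iint F\bar\phi\Big|. \tag{14}$$

We use the embedding and interpolation results of Hadac, Herr and Koch [17, Sec. 2]. Suppose that a linear map is bounded by $C_4$ on 4-atoms. Then it is bounded by $O(C_4)$ on right-continuous functions with $\|f\|_V\le1$. If it is also bounded by $C_2\le C_4$ on 2-atoms, this improves to $O(C_2[1+\ln(C_4/C_2)])$.

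We also use the Strichartz estimate [10] and the local smoothing estimate [18]:

$$\|e^{-itH}f\|_{L^4}\lesssim\||\nabla|^{(2-\alpha)/4}f\|_2,\qquad \int_{\mathbb R}\int_{\rho\le\rho_0}|e^{-itH}f|^2\lesssim\rho_0\||\nabla|^{-\theta}f\|_2^2. \tag{15}$$

**Lemma 2.** *For $\nu\le\mu$,*

$$\|f_\mu\|_{L^4}\lesssim\mu^{(2-\alpha)/4}\|f_\mu\|_V, \tag{16}$$

$$\|f_\nu g_\mu\|_{L^2}\lessapprox\nu^{1/2}\mu^{-\theta}\ln^2(2+\mu)\|f_\nu\|_V\|g_\mu\|_V, \tag{17}$$

$$\|f_\mu\|_S\lessapprox\beta_\mu\ln(2+\mu)\|f_\mu\|_V, \tag{18}$$

$$\|P_\mu DF\|_V\lessapprox\max(1,\beta_\mu)\|F\|_Y,\qquad\|P_{>1}DF\|_{L^\infty_tL^2_X}\lessapprox\|F\|_Y. \tag{19}$$

*Proof.* The first estimate in (15) extends to 4-atoms, which gives (16). It also gives (17) when $\nu\sim\mu$.

For $\nu\ll\mu$ we follow Bourgain [19]. By Plancherel and Cauchy–Schwarz, the squared bilinear constant for free waves is at most a multiple of

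$$\sup_{\tau,\ |\zeta|\sim\mu}\int_{|\xi|\le\nu}\delta_0\big(\tau-|\xi|^\alpha-|\zeta-\xi|^\alpha\big)\,d\xi\lesssim\nu\mu^{1-\alpha}.$$

Here $\delta_0$ is the Dirac function, and its argument has derivative of size $\mu^{\alpha-1}$ in the direction of $\zeta$. This bound extends to pairs of 2-atoms. On 4-atoms the constant is $(\nu\mu)^{(2-\alpha)/4}$, which is larger by $(\mu/\nu)^{\alpha/4}$. Interpolating in each factor gives (17).

Summing the second estimate in (15) over dyadic radii between $1/q$ and $R$ gives

$$\|e^{-itH}f\|_S\lessapprox q^\theta\||\nabla|^{-\theta}f\|_2.$$

For the lowest block, Bernstein's inequality gives instead the squared constant $q^\alpha|T_q|\mu_0^2\int\chi h^{-1}\lesssim1$. Thus 2-atoms of frequency $\mu$ satisfy $\|\phi\|_S\lessapprox\beta_\mu$. With (12) and (14), this gives the first part of (19). Testing against one free wave with frequencies above 1 gives the second. Interpolation with the trivial bound $\|f\|_S\le R^{1/2}\|f\|_{L^\infty_tL^2_X}$ gives (18). ∎

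### 3.3. The correction during one stage

Assume the hypotheses of Theorem 1(a), and put

$$\varepsilon=a^3R^{1/2}+\|v(0)\|_{H^1},\qquad\delta=\Lambda^{K/4}\varepsilon,\qquad\eta=\varepsilon+a^2\delta+\delta^2.$$

For large $R$,

$$aR^{1/6}\le1,\qquad\delta\le2\Lambda^{-3K/4},\qquad\eta\le4\Lambda^{-K/4}\delta. \tag{20}$$

The powers of $\Lambda$ hidden in $\lessapprox$ will not depend on $K$, which is chosen large at the end. The correction obeys

$$\partial_tv=-iHv+i\sigma(|v|^2v+F),\qquad F=\Phi(W,v), \tag{21}$$

where $\Phi(f,g)=|f+g|^2(f+g)-|g|^2g$. Split $v=v_l+v_h$, with $v_l=P_{\le q}v$.

**Lemma 3.** *Let $T'$ be a compact initial segment of a stage on which $U$ exists and $\|v\|_{H^1}\le\delta$. Then, on $T'$,*

$$\|F\|_Y+\|\nabla F\|_Y\lessapprox\eta, \tag{22}$$

$$\|P_\mu D(|v|^2v)\|_V\lessapprox\langle\mu\rangle^{-1-\theta}\delta^3\quad(\mu\ge q), \tag{23}$$

$$\|v_h\|_S+\|\nabla v\|_S+q^{-\alpha}\|Hv_l\|_S\lessapprox\delta, \tag{24}$$

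$$\|v_h\|_{L^4}\lessapprox\delta,\qquad\|v_l\|_{L^4}\lessapprox R^{1/12}\delta,\qquad\|v_l\|_{L^6}^6\lessapprox q^{4-\alpha}\delta^6. \tag{25}$$

*Proof.* We first work under the extra assumption

$$\|F\|_{Y(T')}+\|\nabla F\|_{Y(T')}\le\delta. \tag{26}$$

*Step 1: a bound on all subintervals.* Let $\Gamma\ge1$ be the least constant such that

$$\langle\mu\rangle\|v_\mu\|_{V(T)}\le\Gamma\big(\delta+\beta_\mu\|F\|_{Y(T)}\big)\quad\text{for all }\mu\text{ and all intervals }T\subset T'. \tag{27}$$

By the local theory, $\Gamma$ is finite and varies continuously with the length of $T'$. It is $O(1)$ when that length is zero.

Call $T$ *$\mu$-short* if $\beta_\mu\|F\|_{Y(T)}\le\delta$. When $\mu\ge q$, every $T$ is $\mu$-short. Write $\bar\mu=\min(\mu,1)$. On a $\mu$-short interval, (26) and (27) give

$$\|v_\nu\|_V\lesssim\Gamma\delta\,c_\nu,\qquad c_\nu=\langle\nu\rangle^{-1}\max\{1,(\bar\mu/\nu)^\theta\}.$$

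Since $\theta\le1/2$, we have $\sum_{\nu\le\nu'}\nu^{1/2}c_\nu\lessapprox\min(\nu',1)^{1/2}$ for every $\nu'\ge\mu$.

Test $|v|^2v$ against a 2-atom $\phi$ of frequency $\mu$. Decompose the three factors into frequencies $\nu_1\ge\nu_2\ge\nu_3$. The integral vanishes unless the two largest of the four frequencies are comparable. We apply (17) twice, and omit the common factor $(\Gamma\delta)^3$.

If $\nu_2\le\mu$, then $\nu_1\sim\mu$. Pairing $v_{\nu_1}$ with $v_{\nu_2}$, and $\phi$ with $v_{\nu_3}$, bounds the sum of these terms by

$$\lessapprox\mu^{1-\alpha}\,\bar\mu\,\langle\mu\rangle^{-1}\ln^4(2+\mu).$$

If $\nu_2>\mu$, then $\nu_1\sim\nu_2$. Pairing $v_{\nu_1}$ with $\phi$, and $v_{\nu_2}$ with $v_{\nu_3}$, gives

$$\lessapprox\sum_{\nu_2>\mu}\nu_2^{1-\alpha}\,\mu^{1/2}\min(\nu_2,1)^{1/2}\langle\nu_2\rangle^{-2}\ln^4(2+\nu_2).$$

Because $1<\alpha\le2$, both expressions are $\lessapprox\langle\mu\rangle^{-1-\theta}$. By (14), on $\mu$-short intervals,

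$$\|P_\mu D(|v|^2v)\|_V\lessapprox\langle\mu\rangle^{-1-\theta}(\Gamma\delta)^3. \tag{28}$$

Apply Duhamel's formula on such an interval. Use (19) for $F$ if $\mu\le1$, and for $\nabla F$ if $\mu>1$. This gives $\langle\mu\rangle\|v_\mu\|_V\lessapprox\delta+(\Gamma\delta)^3$.

By (13), any $T$ splits into at most $1+\beta_\mu^2\|F\|^2_{Y(T)}/\delta^2$ intervals that are $\mu$-short. Summing the squares of the $V$ norms yields

$$\Gamma\lessapprox1+\Gamma^3\delta^2.$$

Continuity and (20) give $\Gamma\lessapprox1$. This proves (23). It also shows that, on $T'$,

$$\|v_\mu\|_V\lessapprox\langle\mu\rangle^{-1}\max(1,\beta_\mu)\,\delta. \tag{29}$$

*Step 2: space-time bounds.* Sum (18) and (16) over frequencies, using (29). This gives (24) and the first bound in (25). For the low frequencies in (24), we use $\mu\beta_\mu^2\le1$ and $(\mu/q)^\alpha\beta_\mu^2=\mu/q$.

For $\mu\le q$, divide $T'$ into $O(\beta_\mu^2)$ intervals that are $\mu$-short, and apply (16) on each:

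$$\|v_\mu\|_{L^4}^4\lessapprox q^{\alpha-1}\mu^{3-2\alpha}\delta^4. \tag{30}$$

On a finite stage, Bernstein's inequality also gives $\|v_\mu\|^4_{L^4}\lesssim Rq^{1-\alpha}\mu^2\delta^4$. The geometric mean of these two bounds, with weights $2/3$ and $1/3$, is

$$R^{1/3}q^{(\alpha-1)/3}\mu^{(8-4\alpha)/3}\delta^4\le R^{1/3}\delta^4.$$

On $T_\infty$ only $\mu=q$ occurs, and (30) suffices. This proves the second bound in (25). The third follows from (30) and $\|v_\mu\|_\infty\lesssim\mu\delta$.

The same $L^4$ bounds hold for $\nabla P_{\le1}v$. Also, (17) and (29) give $\|v\,\nabla P_{>1}v\|_{L^2}\lessapprox\delta^2$. Therefore

$$\big\||v|(|v|+|\nabla v|)\big\|_{L^2}\lessapprox R^{1/6}\delta^2. \tag{31}$$

*Step 3: the forcing.* Lemma 1 and $\|M\|_2\lesssim aR^{1/2}$ imply

$$\|M^3\|_Y\lessapprox a^3R^{1/2},\qquad\|M^2f\|_Y\lessapprox a^2\big(\|f\|_{L^\infty_tL^2_X}+\|f\|_S\big),\qquad\|Mf\|_Y\lessapprox a\|f\|_{L^2}. \tag{32}$$

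Indeed, the parts containing $1-\chi$ follow from (6) and Hölder's inequality. By (7), the parts containing $\chi$ are bounded respectively by multiples of

$$a^3(Rq^{5-2\alpha}\Lambda)^{1/2},\qquad a^2q^{2-\alpha}\|f\|_S,\qquad aq^{1-\alpha/2}\|f\|_{L^2}.$$

Pointwise,

$$|F|+|\nabla F|\lesssim M^3+M^2|\nabla v|+M|v|(|v|+|\nabla v|).$$

Hence (24), (31) and (32) give

$$\|F\|_Y+\|\nabla F\|_Y\lessapprox a^3R^{1/2}+a^2\delta+aR^{1/6}\delta^2\le\eta.$$

This is (22). By (20), it improves (26) to $\delta/2$. The left side of (26) is continuous in the length of $T'$ and vanishes at length zero. So (26) holds throughout. ∎

### 3.4. The power of the correction

The Duhamel estimate (19) loses the factor $\beta_\mu$ at low frequencies, so it cannot keep $\|v\|_2$ small. We use the oscillation of the beam instead.

**Lemma 4.** *Under the hypotheses of Lemma 3, the change of $\|v\|_2^2$ across $T'$ is $\lessapprox\eta\delta$.*

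*Proof.* By (21),

$$\frac12\frac{d}{dt}\|v\|_2^2=\sigma\operatorname{Re}\int iF\bar v\,dX.$$

The part containing $1-\chi$ contributes $\lessapprox\eta\delta$, by (22). This settles $T_\infty$, so consider a finite stage. Put

$$E_l=|W|^3+|W||v_l|^2,\qquad E=E_l+|W||v_h|^2.$$

From (25), (32), (7) and $\|v_l\|_\infty\lesssim q\delta$, we obtain

$$\|E\|_Y\lessapprox\eta,\qquad\|\chi E_l\|_{L^2}\lessapprox q^{\alpha/2}\eta,\qquad\|\chi E_l\|_{L^\infty_tL^2_X}\lesssim q^2\eta. \tag{33}$$

We have $|F\bar v-\Phi(W,v_l)\bar v_l|\lesssim E|v_h|$. By (12) and (24), replacing $v$ by $v_l$ in the remaining integral costs $\lessapprox\eta\delta$.

Define $\Psi=\frac14(|W+v_l|^4-|W|^4-|v_l|^4)$. Direct computation gives

$$\operatorname{Re}[i\Phi(W,v_l)\bar v_l]=\operatorname{Re}[\Phi(v_l,W)\overline{iW}],\qquad \partial_t\Psi=\operatorname{Re}[\Phi(W,v_l)\partial_t\bar v_l+\Phi(v_l,W)\partial_t\bar W].$$

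Substituting $iW=iG-Q^{-\alpha}\partial_tW$ yields the key identity

$$\operatorname{Re}[i\Phi(W,v_l)\bar v_l]=\operatorname{Re}[\Phi(v_l,W)\overline{iG}]-Q^{-\alpha}\partial_t\Psi+Q^{-\alpha}\operatorname{Re}[\Phi(W,v_l)\partial_t\bar v_l]. \tag{34}$$

We multiply by $\chi$ and integrate each term.

*First term.* We have $|\Phi(v_l,W)|\lesssim|W|^2|v_l|+|v_l|^3$. By (7),

$$\|\chi W^2G\|_{L^1_tL^2_X}\lesssim a^3R^{1/2}q^{5/2-\alpha},\qquad\|\chi G\|_{L^2_tL^\infty_X}\lesssim aq^{1-\alpha/2}.$$

The contribution is therefore $\lesssim\varepsilon\delta+a\delta\|v_l\|_{L^4}^2\lessapprox\eta\delta$.

*Second term.* Since $|\Psi|\lesssim E_l|v_l|$, (33) gives $\int\chi|\Psi|\,dX\lesssim q^2\eta\delta$. The function $Q^{-\alpha}$ is monotone and is at most $q^{-\alpha}$. Integration by parts in $t$ bounds the contribution by a multiple of $q^{2-\alpha}\eta\delta$.

*Third term.* Here $|\Phi(W,v_l)|\lesssim E_l$ and

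$$\partial_tv_l=-iHv_l+i\sigma P_{\le q}(1-\chi)F+i\sigma P_{\le q}(\chi F+|v|^2v).$$

The first summand contributes $\lessapprox\eta\delta$, by (12) and (24). The second contributes $\lessapprox q^{2-\alpha}\eta^2$, by (22) and the last bound in (33).

For the third, split $|v|^2v$ into two parts bounded pointwise by $C|v_l|^3$ and $C|v_h|^3$. Use $\|P_{\le q}f\|_2\lesssim q\|f\|_1$ on the latter. Then (22) and (25) give

$$\|P_{\le q}(\chi F+|v|^2v)\|_{L^2}\lessapprox q^{\alpha/2}\eta+\|v_l\|^3_{L^6}+q\delta\|v_h\|^2_{L^4}\lessapprox q^{\alpha/2}\eta.$$

With the middle bound in (33), this contributes $\lessapprox\eta^2$. Since $\eta\le\delta$, the lemma follows. ∎

### 3.5. Proof of Theorem 1

(a) Suppose that $\|v\|_{H^1}\le\delta$ on $[0,t_*]$. On each stage, $\|v\|_2^2$ grows by $\lessapprox\eta\delta$, by Lemma 4. Likewise $\|\nabla P_{>1}v\|_2$ grows by $\lessapprox\eta+\delta^3$, by (19), (22) and (23). These increments add, and there are $O(\Lambda)$ stages. Hence

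$$\sup_{[0,t_*]}\|v\|_{H^1}\lessapprox\varepsilon+(\eta\delta)^{1/2}\lesssim\Lambda^{-K/8}\delta.$$

For $K$ and $R_0$ large, the left side is at most $\delta/2$. Continuity and the local theory then give global existence and the stated bound.

On $T_\infty$, (22) says that $F\in L^1_tH^1$. By (23), $\sum_\mu\langle\mu\rangle\|P_\mu D(|v|^2v)\|_V$ is finite there. A function of finite quadratic variation has a limit at infinity. Thus $e^{itH}v(t)$, and with it $e^{itH}U(t)$, converges in $H^1$.

(b) Let $N_0=|W|^2W$ and $\zeta=\sup_{[0,1]}\|v\|_{H^1}$. By (10) and (11), on $[0,1]$ the function $W$ and its first two spatial derivatives are $O(a)$ pointwise. They are also $O(aR^{1/2})$ in $L^2_X$. Consequently,

$$\|\partial_t(e^{itH}N_0)\|_2\lesssim a^3R^{1/2}.$$

On the other hand, $\|N_0(0)\|_2\gtrsim a^3R^{1/2}$, since some $g_j$ is nonzero. For a small fixed $s>0$, it follows that

$$\Big\|\int_0^se^{itH}N_0\,dt\Big\|_2\gtrsim a^3R^{1/2}.$$

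Sobolev's inequality gives $\||U|^2U-N_0\|_2\lesssim a^2\zeta+\zeta^3$. Duhamel's formula gives $\|\int_0^se^{itH}|U|^2U\,dt\|_2\le2\zeta$. Therefore $a^3R^{1/2}\lesssim\zeta+\zeta^3$, which proves (b). ∎

## 4. On-axis CAGVBs autofocusing in the FNSE optical system

The nonlinear field has the same focal limit as the free beam.

**Theorem 2.** *Assume the hypotheses of Theorem 1(a), with $K$ large enough, and suppose that $\|v(0)\|_{H^1}\le aR^{1/6}\Lambda^{-K}$. Then, as $R\to\infty$,*

$$a^{-1}e^{-i\vartheta}U(R\tau,X)\longrightarrow\mathcal B\big((\alpha\tau)^{-1/(\alpha-1)},X\big)$$

*in $L^4$ on compact subsets of $\{\tau>0\}\times\mathbb R^2$. For the input (2) with $a^2R^{1/2}\le\Lambda^{-K}$, the convergence is uniform in $\tau>0$ and $\rho\le R/2$.*

*Proof.* By (8), it suffices to show that $v/a\to0$. The hypotheses give $\delta\le2aR^{1/6}\Lambda^{-3K/4}$. A compact range of $\tau$ meets a bounded number of stages. By (25), the $L^4$ norm of $v/a$ in the variables $(\tau,X)$ is

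$$\lessapprox R^{-1/4}R^{1/12}\delta/a\le2\Lambda^{-3K/4},$$

which tends to zero for $K$ large.

For the input (2), uniqueness gives $v=f(t,\rho)e^{im\varphi}$. Since $m\ge1$,

$$|f|^2\le2\int_0^\infty|f||\partial_\rho f|\,d\rho\le\int_0^\infty\Big(|\partial_\rho f|^2+\frac{|f|^2}{\rho^2}\Big)\rho\,d\rho\le\|\nabla v\|_2^2.$$

Thus $\|v\|_\infty/a\le\Lambda^{K/4}(a^2R^{1/2}+Ce^{-cR})\to0$. ∎

We now evaluate the limit. The identity $\int\mathrm{Ai}(s)e^{\gamma s}ds=e^{\gamma^3/3}$, valid for $\operatorname{Re}\gamma>0$, gives

$$|\hat g_m(Q)|^2=e^{2d^3/3-2dQ^2}$$

for either sign in (2). Hence

$$|\mathcal B|^2=\frac{Q^2e^{2d^3/3-2dQ^2}}{\alpha-1}J_m(Q\rho)^2.$$

Let $j_m'$ be the first positive zero of $J_m'$, where $|J_m|$ is largest. The unique maximum of $|\mathcal B|^2$ in $(Q,\rho)$ is at $Q=(2d)^{-1/2}$ and $Q\rho=j_m'$. Plancherel's theorem converts the amplitude into the power:

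$$P_{in}=[1+o(1)]\,2\pi r_0bw\,A_0^2(r_0/w)^{2m}\frac{e^{2d^3/3}}{\sqrt{8\pi d}}.$$

Returning to physical units gives the focal laws.

**Corollary.** *Let $\ell=bw\sqrt{2d}$, and define*

$$z_f=\frac{4Z_Rr_0}{\alpha w}\Big(\frac{\ell}{w}\Big)^{\alpha-1},\qquad r_f=j_m'\ell,\qquad I_f=\frac{J_m(j_m')^2}{e\sqrt\pi\,(\alpha-1)}\,\frac{P_{in}}{r_0\ell}. \tag{35}$$

*Under the power condition (5), the solution of (1) and (2) satisfies, as $b\to0$,*

$$\frac{|u|^2}{I_f}\longrightarrow\Theta^2e^{1-\Theta^2}\,\frac{J_m(\Theta r/\ell)^2}{J_m(j_m')^2},\qquad\Theta=\Big(\frac{z_f}{z}\Big)^{1/(\alpha-1)}. \tag{36}$$

*The convergence is in local mean square in the variables $(z/z_f,x/\ell,y/\ell)$. If $P_{in}/P_{cr}\le b^{3/2-\alpha}|\ln b|^{-K-1}$, it is uniform in $z>0$ and $r\le r_0/2$. In that case the largest intensity in this cylinder, its distance and its radius equal $I_f$, $z_f$ and $r_f$ up to factors $1+o(1)$.*

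These formulas turn the main trends reported in [7] into quantitative laws for thin rings.

- **Lévy index.** The focal intensity is $1/(\alpha-1)$ times its value for ordinary diffraction. The focal length decreases with $\alpha$, since $\ell<w$.
- **Distribution factor.** At fixed power, $I_f\propto b^{-1}$ and $z_f\propto b^{\alpha-1}$.
- **Power.** The focal intensity is proportional to $P_{in}$, and the focal length does not depend on it.
- **Topological charge.** The hollow core widens as $j_m'$, and $I_f$ falls because $\max|J_m|$ decreases with $m$ [20].

Some features of the simulations are absent at leading order. These are the maximum near $\alpha=1.4$ [8, 9], the growth of the focal radius with $\alpha$, and the difference between inward and outward acceleration [7].

## 5. Off-axis CAGVBs with positive vortex pairs in the FNSE optical system

For a pair of unit vortices at $(\pm r_k,0)$, the last two factors of (2) are replaced by

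$$\frac{(x+iy)^2-r_k^2}{w^2}.$$

We keep $r_k>0$ fixed. Up to an exponentially small tail, this is a ring wave with

$$g_2(s)=\mathrm{Ai}(\mp s)e^{\mp ds},\qquad g_0=-(r_k/r_0)^2g_2.$$

Theorem 1 and the first part of Theorem 2 use no symmetry, so they apply under (5). The beam propagates globally and stably, and its limiting field is

$$\mathcal B=-\frac{Q\,\hat g_2(Q)}{\sqrt{\alpha-1}}\left[J_2(Q\rho)e^{2i\varphi}+\frac{r_k^2}{r_0^2}J_0(Q\rho)\right]. \tag{37}$$

The peak of (37) over the transverse plane is proportional to $Qe^{-dQ^2}$. The focal length is therefore again $z_f$. The intensity contains a term proportional to $J_0J_2\cos2\varphi$, which accounts for the oval spot seen in [7].

Let $j_0$ be the first zero of $J_0$. On $(0,j_0)$, the ratio $J_2/J_0$ increases from $0$ to $\infty$. Hence (37) has exactly two zeros in the disk $Q\rho<j_0$, given by

$$\varphi=\pm\frac\pi2,\qquad\frac{J_2(Q\rho)}{J_0(Q\rho)}=\frac{r_k^2}{r_0^2}.$$

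The innermost vortices of the limiting field thus lie on the $y$ axis, at a right angle to the input pair. In the focal plane they are within $j_0\ell$ of the beam axis, whatever the input separation. A similar displacement was seen in simulations of circular Airy beams with two vortices [21].

## 6. Conclusions

Thin CAGVBs pass through their focus, remain stable and disperse in the FNSE at powers up to $R^{2/3}$ times the ground-state threshold, apart from logarithms. This holds for all $1<\alpha\le2$, for both signs of the nonlinearity, and for on-axis and off-axis vortices. Their focal region obeys the explicit laws (35)–(37). Peak values of on-axis beams are controlled in the smaller range where $p$ is at most $R^{1/2}$, again apart from logarithms.

The results are asymptotic as $b\to0$ with $\alpha$ and $d$ fixed. We claim no numerical accuracy at the value $b=0.1$ used in [7].

The exponent $2/3$ is sharp for closeness to the free beam in $H^1$, but we have not shown that it is the collapse threshold. In a focusing medium the energy becomes negative when $p$ exceeds a constant times $R$. Negative energy forces collapse for these beams when $\alpha=2$ [22], and for radial solutions when $1<\alpha<2$ [23]. The behaviour between $R^{2/3}$ and $R$ remains open.
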